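# The embeddings and the geometric hyperplanes of the point–hyperplane geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma=A_{n,\{1,n\}}(F)$ be the geometry of point–hyperplane flags of $\mathrm{PG}(n,F)$, where $F$ is any field. We classify all projective embeddings of $\Gamma$ for $n\ge3$, all polarized embeddings for $n\ge2$, and all geometric hyperplanes for $n\ge4$. For $n\ge3$ the relatively universal embeddings correspond bijectively to the automorphisms of $F$. For $n\ge4$ a geometric hyperplane arises from all of these embeddings, from exactly one, or from none, and we describe the three classes explicitly.

## 1. Introduction

### Definitions

Let $V=F^{n+1}$ with $n\ge2$. All dimensions are vector dimensions. Points, lines, planes and hyperplanes of $V$ are subspaces of dimension $1,2,3$ and $n$.

The points of $\Gamma$ are the *flags* $(p,H)$, where $p$ is a point of the hyperplane $H$. A line of $\Gamma$ is obtained by fixing $H$ and letting $p$ run over a line of $H$, or dually. We represent the flag $(\langle x\rangle,\ker\xi)$ by the pair $(x,\xi)\in V\times V^*$.

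An *embedding* is an injective map $e$ from the flags to $\mathrm{PG}(W)$, for a vector space $W$ over a division ring, which has spanning image and maps lines onto lines. It *covers* $e'$, and $e'$ is a *quotient* of $e$, if $e'$ is $e$ followed by a semilinear map. Since $\Gamma$ is connected, embeddings that cover each other are isomorphic. An embedding is *relatively universal* if it has no proper cover, and *absolutely universal* if it covers every embedding.

A *geometric hyperplane* is a proper set of flags containing exactly one or all of the flags of each line. It *arises from* $e$ if it is the preimage of a hyperplane of $\mathrm{PG}(W)$. For $0\ne a\in V$ and a hyperplane $A$, the set
$$\mathcal H_{a,A}=\{(p,H): p\subset A\text{ or }a\in H\}$$
is a geometric hyperplane. It is called *quasi-singular*, and *singular* if $a\in A$. An embedding is *polarized* if all singular hyperplanes arise from it.

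In [P2], "arises from" also requires that the image of the geometric hyperplane span the projective one. This is automatic for maximal subspaces of $\Gamma$. So it makes no difference for $n\ge3$, by [P1, Theorem 1.5], or for quasi-singular hyperplanes, by Lemma 1 below.

Let $\Omega=\Omega_{F/\mathbb Z}$ be the space of Kähler differentials of $F$. Its dual is the space of derivations of $F$. For $\sigma\in\mathrm{Aut}(F)$ and $\xi(x)=0$, put
$$u_\sigma(x,\xi)=\begin{cases}x^\sigma\otimes\xi\ \in W_\sigma:=V\otimes V^*,&\sigma\ne\mathrm{id},\\ \big(x\otimes\xi,\ \sum_i\xi_i\,dx_i\big)\ \in W_{\mathrm{id}}:=\mathfrak{sl}(V)\oplus\Omega,&\sigma=\mathrm{id}.\end{cases}$$
These maps define embeddings $e_\sigma$. The *natural* embedding is $e_{\mathrm{id}}/\Omega$. The $e_\sigma$ with $\sigma\ne\mathrm{id}$ are its *twistings*.

### Previous results

* Thas and Van Maldeghem [TVM] found the twistings for $n=2$, and classified the polarized embeddings for $n=2$ and $F$ finite. De Schepper, Schillewaert and Van Maldeghem [DSV] extended the twistings to all $n$.
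* Pasini [P2] proved that a geometric hyperplane arises from two members of the family formed by the natural embedding and its twistings only if it is quasi-singular. He also proved that no embedding covers two members. Thus there is no absolutely universal embedding if $\mathrm{Aut}(F)\neq1$.
* Blok and Pasini [BP1] proved that the natural embedding is absolutely universal if $n\ge3$ and $F$ is a prime field. For finite $F$, it follows from [BP2] that the twistings are relatively universal.
* Extending work of Smith and Völklein [SV] and Völklein [V], Cardinali, Giuzzi and Pasini [CGP] proved that $e_{\mathrm{id}}$ is the relatively universal cover of the natural embedding. See [P3] for a recent account.
* Pasini [P1] constructed several families of geometric hyperplanes and left their classification open.

### New results

**Theorem A.** *Let $e$ be an embedding of $\Gamma$ over any division ring. If $n=2$, assume that $e$ is polarized. Then $e$ is a quotient of $e_\sigma$ for exactly one $\sigma\in\mathrm{Aut}(F)$.*

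**Corollary.**

1. *For $n\ge2$, every $e_\sigma$ is relatively universal. For $n\ge3$ there are no other relatively universal embeddings.*
2. *For $n\ge3$, $\Gamma$ has an absolutely universal embedding if and only if $\mathrm{Aut}(F)=1$. It is then $e_{\mathrm{id}}$.*
3. *For $n\ge2$, the polarized embeddings are exactly the twistings and the quotients $e_{\mathrm{id}}/R$, where $R$ is any subspace of $(FI\cap\mathfrak{sl}(V))\oplus\Omega$.*

Part 1 proves, over every field, the conjecture of [P2] that the twistings are relatively universal. Part 2 supplies the converse of Pasini's non-existence theorem. Part 3 shows that the list of polarized embeddings conjectured at the end of [P2] is complete when $\Omega=0$, and gives the correct list in general.

We describe the geometric hyperplanes by two constructions.

Let $X$ be a subspace of $V$. Following Jacobson [J], call an additive map $T:X\to V$ *$\sigma$-pseudolinear* if
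$$T(sx)=s^\sigma Tx+\delta(s)x\qquad(s\in F,\ x\in X)$$
for some function $\delta:F\to F$. For a non-scalar pseudolinear map $T:V\to V$, put
$$\mathcal H_T=\{(\langle x\rangle,H):Tx\in H\}.$$

Next let $\pi:V\to F^2$ be a linear surjection, $C$ a line of $V$, and $g:\mathrm{PG}(F^2)\to\mathrm{PG}(C)$ any bijection. With the convention $g(0)=0$, put
$$\mathcal H_{\pi,g}=\{(p,H):g(\pi p)\subset H\}.$$
This is the restriction to $\Gamma$ of a hyperplane of a Segre geometry; compare [VM]. We call $g$ *semilinear* if it is induced by a semilinear bijection.

**Theorem B.**

1. *Let $n\ge2$. The geometric hyperplanes arising from $e_\sigma$ are the $\mathcal H_T$ with $T$ $\sigma$-pseudolinear. A quasi-singular hyperplane arises from every $e_\sigma$. Any other geometric hyperplane arises from at most one.*
2. *Let $n\ge3$. A geometric hyperplane arises from some embedding if and only if it is an $\mathcal H_T$. Any two embeddings that share a geometric hyperplane which is not quasi-singular have a common cover.*

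**Theorem C.** *Let $n\ge4$. Every geometric hyperplane of $\Gamma$ is of exactly one of the following types.*

1. *It is quasi-singular, and arises from every relatively universal embedding.*
2. *It is an $\mathcal H_T$ that is not quasi-singular, and arises from exactly one relatively universal embedding.*
3. *It is an $\mathcal H_{\pi,g}$ with $g$ not semilinear, and arises from no embedding.*

*Type 3 occurs if and only if $|F|\ge5$.*

Theorem B extends the main theorem of [P2] from one family of embeddings to all embeddings when $n\geq 3$. Theorem C solves the classification problem of [P1] for $n\ge4$. Its conclusion fails for $n=3$ (Section 7). We do not classify the geometric hyperplanes for $n\le3$, or the non-polarized embeddings for $n=2$.

## 2. Preliminaries

We use three elementary facts.

* **(S1)** An additive map $S$ on a space of dimension at least $2$, with $Sx\in\langle x\rangle$ for all $x$, is scalar.
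* **(S2)** Over fields, two injective semilinear maps on a space of dimension at least $2$ that induce the same map on points are proportional. In particular, they have the same companion isomorphism.
* **(S3)** A vector space is not a union of two proper subspaces, nor of three if $|F|\ge3$. The complement of a proper subspace generates the space additively.

**Lemma 1.** *The collinearity graph on the complement of $\mathcal H_{a,A}$ is connected. Hence $\mathcal H_{a,A}$ is a maximal subspace of $\Gamma$. In any embedding, a linear functional defining it is unique up to a scalar.*

*Proof.* The complement consists of the flags $(p,H)$ with $p\not\subset A$ and $a\notin H$. Consider two such flags with distinct points $p,q$. If $a\notin p+q$, some hyperplane contains $p+q$ and misses $a$, and this connects the flags. Otherwise pass through a third point outside $A$ and $p+q$.

A line joining two flags of the complement meets $\mathcal H_{a,A}$. So a subspace of $\Gamma$ containing $\mathcal H_{a,A}$ and one more flag contains every flag. Given two defining functionals, some nontrivial combination of them vanishes on one more flag, and is therefore zero. ∎

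The next lemma is modelled on the usual proof of the fundamental theorem of projective geometry.

**Lemma 2.** *Let $\dim X\ge3$. For each nonzero $x\in X$, let $t(x)$ be a coset of a subspace $D(x)$ of $V$. Assume that*

* *$t(x)+t(y)=t(x+y)+D(y)$ whenever $x,y$ are independent;*
* *the sum $D(x)+D(y)+D(z)$ is direct whenever $x,y,z$ are independent.*

*Given $x_0\ne0$ and $v_0\in t(x_0)$, there is an additive map $T:X\to V$ with $Tx_0=v_0$ and $Tx\in t(x)$ for all $x\ne0$.*

*Proof.* For independent $x,y$ and $u\in t(x)$, $v\in t(y)$, write $(x,u)\sim(y,v)$ if $u+v\in t(x+y)$. Given $x,u,y$, exactly one $v$ has this property. Indeed, $u+t(y)$ is a coset of $D(y)$ inside $t(x+y)+D(y)$, and $D(y)\cap D(x+y)=0$.

Let $x,y,z$ be independent, with $(x,u)\sim(y,v)$ and $(x,u)\sim(z,w)$. Put $r=x+y+z$. Then
$$u+v+w\in(t(r)+D(z))\cap(t(r)+D(y))=t(r).\tag{1}$$
Since $t(r)\subset t(y+z)+t(x)$, it follows that
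$$v+w\in(t(y+z)+D(x))\cap(t(y+z)+D(y))=t(y+z).$$
Thus $\sim$ is transitive on independent triples.

For $y\notin\langle x_0\rangle$, define $Ty$ by $(x_0,v_0)\sim(y,Ty)$. If $y,z\notin\langle x_0\rangle$ are independent, then $(y,Ty)\sim(z,Tz)$. This is immediate if $x_0\notin\langle y,z\rangle$, and otherwise follows by passing through a vector outside $\langle y,z\rangle$.

For $0\ne x\in\langle x_0\rangle$, define $Tx$ by $(y,Ty)\sim(x,Tx)$ with $y\notin\langle x_0\rangle$. By the same argument this does not depend on $y$. Put $T0=0$. Now $(x,Tx)\sim(y,Ty)$ for all independent $x,y$.

For independent $y,z$, choose $x\notin\langle y,z\rangle$. By (1), $(x,Tx)\sim(y+z,Ty+Tz)$, so $T(y+z)=Ty+Tz$. For dependent $y,z$, again choose $x\notin\langle y,z\rangle$. Then
$$Tx+T(y+z)=T(x+y+z)=T(x+y)+Tz=Tx+Ty+Tz.$$
So $T$ is additive. ∎

## 3. Forms on incident pairs

A *$\sigma$-form* is a map $b$ from $\{(x,\xi):\xi(x)=0\}$ to an $F$-vector space that is $\sigma$-semilinear in $x\in\ker\xi$ and linear in $\xi\in x^\perp$.

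The map $u_\sigma$ is a $\sigma$-form. For $\sigma=\mathrm{id}$ this uses $\sum\xi_i\,d(sx_i)=s\sum\xi_i\,dx_i+\xi(x)\,ds$. If $T:V\to V$ is $\sigma$-pseudolinear, then $\xi(Tx)$ is a $\sigma$-form. By (S1) it vanishes identically only if $T$ is scalar. Thus each $\mathcal H_T$ is a geometric hyperplane.

**Proposition 3.** *The $F$-valued $\sigma$-forms are exactly the maps $\xi(Tx)$ with $T$ $\sigma$-pseudolinear. The values of $u_\sigma$ span $W_\sigma$, and every $\sigma$-form is $u_\sigma$ followed by a linear map.*

*Proof.* Let $b$ be an $F$-valued $\sigma$-form. For $x\neq 0$, put $D(x)=\langle x\rangle$ and
$$t(x)=\{v\in V:\xi(v)=b(x,\xi)\text{ for all }\xi\in x^\perp\}.$$
For independent $x,y$, both $t(x)+t(y)$ and $t(x+y)+D(y)$ are the coset of $\langle x,y\rangle$ on which each $\xi\in\langle x,y\rangle^\perp$ takes the value $b(x+y,\xi)$. Lemma 2 gives an additive $T$ with $b(x,\xi)=\xi(Tx)$.

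For fixed $s$, the map $x\mapsto T(sx)-s^\sigma Tx$ sends each $x$ into $\langle x\rangle$. By (S1) it is a scalar $\delta(s)$. So $T$ is pseudolinear. It follows that $\delta$ is additive and
$$\delta(st)=s^\sigma\delta(t)+\delta(s)t.\tag{2}$$

If $\sigma\ne\mathrm{id}$, comparing $\delta(st)$ with $\delta(ts)$ gives $\delta(s)=c(s^\sigma-s)$ for a constant $c$. Then $T+cI$ is semilinear, and $b(x,\xi)=\xi(Mx^\sigma)$ for a matrix $M$.

If $\sigma=\mathrm{id}$, then $\delta$ is a derivation and $x\mapsto Tx-(\delta(x_i))_i$ is linear. Hence $b(x,\xi)=\xi(Mx)+\sum\xi_i\delta(x_i)$.

These expressions are exactly the composites of $u_\sigma$ with linear functionals on $W_\sigma$. By (S1), the first vanishes identically only if $M=0$. The second does so only if $\delta=0$ and $M$ is scalar. In both cases the functional is zero. Hence the values of $u_\sigma$ span $W_\sigma$.

Finally, let $b$ take values in any space $W$. Composing with all functionals on $W$ shows that every linear relation among the $u_\sigma(x,\xi)$ also holds among the $b(x,\xi)$. This gives the required linear map. ∎

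Thus $e_\sigma$ is an embedding, and the geometric hyperplanes arising from it are the $\mathcal H_T$ with $T$ $\sigma$-pseudolinear. Taking $Tx=\alpha(x)^\sigma a$, where $A=\ker\alpha$, gives $\mathcal H_{a,A}$. In particular $e_\sigma$ is polarized.

## 4. Proof of Theorem A

Let $e$ be as in Theorem A, with $W$ a right vector space over a division ring $K$. Let $W_H$ be the span of the images of the flags with hyperplane $H$. We first prove the following.

> $(*)$ $K$ is commutative. For each $H$, the map $p\mapsto e(p,H)$ is induced by a semilinear bijection $H\to W_H$, whose companion isomorphism $\sigma_1:F\to K$ does not depend on $H$.

### Proof of $(*)$ for $n\ge3$

By the fundamental theorem of projective geometry, $p\mapsto e(p,\ker\xi)$ is induced by a semilinear injection $f_\xi:\ker\xi\to W$. In particular $K\cong F$.

Let $\xi,\eta$ be independent, and let $U$ be any line in $\ker\xi\cap\ker\eta$. Such lines exist since $n\ge3$. Injectivity of $e$ gives $f_\xi(U)\cap f_\eta(U)=0$.

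For $0\ne x\in U$, the flags $(x,\xi)$, $(x,\eta)$ and $(x,\xi+\eta)$ are distinct and lie on one line. So $f_{\xi+\eta}(x)$ is a combination of $f_\xi(x)$ and $f_\eta(x)$ with nonzero coefficients. Apply (S2) to the two components of $f_{\xi+\eta}|_U$. We find that the three companion isomorphisms agree, and that
$$f_{\xi+\eta}=\lambda f_\xi+\mu f_\eta\quad\text{on }U\tag{3}$$
for nonzero constants $\lambda,\mu$. This proves $(*)$.

### Proof of $(*)$ for $n=2$

*Perspectivities are linear.* Fix $0\ne a\in V$. For each line $A\ni a$, let $\varphi_A$ be a functional on $W$ defining $\mathcal H_{a,A}$. We claim that any three of these are dependent.

Suppose that $\varphi_{A_1},\varphi_{A_2},\varphi_{A_3}$ are independent. They define a linear surjection $\Phi:W\to K^3$, which kills $e(p,L)$ exactly when $a\in L$.

For $p\ne\langle a\rangle$, the flags at $p$ form a line of $\Gamma$, and exactly one of them is killed. So the others have a common image $\iota(p)\in\mathrm{PG}(K^3)$. The points $\iota(p)$ span $K^3$. If $a\notin L$, then $\Phi$ is injective on $W_L$, so $\iota$ maps $L$ bijectively onto a line.

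Fix such an $L$ and a point $p$ with $\iota(p)\notin\iota(L)$. Put $q_0=L\cap(p+\langle a\rangle)$. For every other point $q$ of $L$, the line $p+q$ misses $a$. It is therefore mapped onto the line $\iota(p)+\iota(q)$. Hence the image of $\iota$ contains every point off the line $\iota(p)+\iota(q_0)$.

But the image contains none of the three non-collinear coordinate points, because no $p\ne\langle a\rangle$ lies on two of the $A_i$. This contradiction proves the claim.

Fix $A_1\ne A_2$. By the claim, every $\varphi_A$ factors through $\Psi=(\varphi_{A_1},\varphi_{A_2}):W\to K^2$. If $a\notin L$, then $\Psi|_{W_L}$ is an isomorphism, and $\Psi(e(p,L))$ depends only on the line $p+\langle a\rangle$. Hence the perspectivity $L\to L'$ with centre $\langle a\rangle$ is induced by a $K$-linear isomorphism $W_L\to W_{L'}$.

*The division ring.* Fix $L$. Choose coordinates so that $p\mapsto e(p,L)$ becomes a bijection $\theta:F\cup\{\infty\}\to K\cup\{\infty\}$ preserving $0,1,\infty$. The products of perspectivities from $L$ to itself form $\mathrm{PGL}_2(F)$. Therefore
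$$G:=\theta\,\mathrm{PGL}_2(F)\,\theta^{-1}\le\mathrm{PGL}_2(K).$$

The stabilizer of $0$ and $\infty$ in $G$ is abelian and transitive on $K^\times$. Its elements have the form $z\mapsto\alpha z\beta^{-1}$, with $(\alpha,\beta)$ determined up to a common central factor. So $\alpha$ and $\beta$ range over two abelian subgroups of $K^\times/Z(K^\times)$. By transitivity, the product of these subgroups is the whole group.

A product of two abelian subgroups is metabelian (Itô [I]), so $K^\times$ is solvable. A division ring with solvable multiplicative group is commutative (Hua [H]). Thus $K$ is a field.

Now $\mathrm{PGL}_2(K)$ is sharply $3$-transitive, so it equals $G$. Conjugation by $\theta$ preserves multiplications, which are the elements fixing $0$ and $\infty$. It also preserves nontrivial translations, which are the elements fixing only $\infty$. Hence $\theta$ is a field isomorphism, and $p\mapsto e(p,L)$ is induced by a semilinear map. Perspectivities are linear on both sides, so by (S2) the companion isomorphism does not depend on $L$. This proves $(*)$.

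### From an embedding to a form

The dual of $(*)$ gives an isomorphism $\sigma_2:F\to K$ associated with the flags at a fixed point. Call $\sigma=\sigma_2^{-1}\sigma_1$ the *type* of $e$. The type does not change on passing to a quotient, and $e_\sigma$ has type $\sigma$. This proves the uniqueness in Theorem A.

Identify $K$ with $F$ through $\sigma_2$. For nonzero $\xi$ and $x$, choose $\sigma$-semilinear maps $f_\xi:\ker\xi\to W$ and linear maps $h_x:x^\perp\to W$ inducing $e$, with $f_{s\xi}=sf_\xi$ and $h_{sx}=s^\sigma h_x$. Then
$$f_\xi(x)=c(p,H)\,h_x(\xi),$$
where $c(p,H)\in F^\times$ depends only on the flag $(p,H)$ represented by $(x,\xi)$. We remove these factors by a cocycle argument, in the spirit of Ronan [R].

For points $p,q$ of a hyperplane $H$, put $r(p,q)=c(q,H)/c(p,H)$. This does not depend on $H$. For $n=2$ there is nothing to prove. For $n\ge3$, substitute in (3) and compare the coefficients of $h_x(\xi)$ and $h_x(\eta)$. This gives $c(p,\ker\xi)/c(p,\ker\eta)=\mu/\lambda$ for all points $p$ of $U$, as required.

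We claim that
$$r(p,q)\,r(q,q')=r(p,q').\tag{4}$$
This is clear if the three points lie in a hyperplane, or if $|F|=2$. Otherwise $n=2$, $|F|\ge3$, and the points form a triangle.

In that case there is a flag $(a,\alpha)$ with $a$ on no side of the triangle and $A=\ker\alpha$ through no vertex. In coordinates adapted to the triangle, take $a=(1,1,1)$ and $\alpha=(1,s,-1-s)$ with $s\ne0,-1$. Let $\varphi$ define $\mathcal H_{a,A}$. Comparing kernels gives
$$\varphi(f_\xi(x))=v(H)\,\alpha(x)^\sigma\xi(a)\quad(a\notin H),\qquad \varphi(h_x(\xi))=w(p)\,\alpha(x)^\sigma\xi(a)\quad(p\not\subset A),$$
with nonzero scalars $v(H)$ and $w(p)$. Thus $c(p,H)=v(H)/w(p)$ on the six flags of the triangle, and (4) follows.

Fix a point $p_0$ and put $\rho(p)=r(p_0,p)$. By (4), $\kappa(H)=c(p,H)/\rho(p)$ depends only on $H$. Therefore
$$b(x,\xi)=\rho(p)\,h_x(\xi)=\kappa(H)^{-1}f_\xi(x),$$
extended by zero when $x=0$ or $\xi=0$, is a $\sigma$-form inducing $e$. By Proposition 3, $e_\sigma$ covers $e$. ∎

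### Proof of the Corollary

A cover of $e_\sigma$ is polarized and has type $\sigma$. By Theorem A it is also covered by $e_\sigma$, so it is isomorphic to $e_\sigma$. Parts 1 and 2 now follow from Theorem A.

For part 3, the functional defining $\mathcal H_{a,\ker\alpha}$ sends an element of $W_\sigma$ with matrix component $M$ to $\alpha^\sigma(Ma)$. Let $R_\sigma$ be the common kernel of these functionals for $\alpha(a)=0$. By Lemma 1, a quotient $e_\sigma/R$ is polarized exactly when $R\subset R_\sigma$.

An element lies in $R_\sigma$ exactly when $Ma\in\langle a^\sigma\rangle$ for all $a$. By (S1), this means that $M=0$ if $\sigma\ne\mathrm{id}$, and that $M$ is scalar if $\sigma=\mathrm{id}$.

Finally, every subspace of $R_\sigma$ defines an embedding, because singular hyperplanes separate flags. Indeed, let $(p,H)$ and $(q,H')$ be distinct flags. Up to duality, $p\ne q$. Choose $A$ containing $p$ but not $q$, and $a\in A\setminus H'$. Then $\mathcal H_{a,A}$ contains the first flag but not the second. ∎

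## 5. Proof of Theorem B

Let $\mathcal H$ be any geometric hyperplane. The flags at a point $p$ form a projective space, which $\mathcal H$ contains or meets in a hyperplane. So there is a unique subspace $\ell(p)\supset p$, of dimension at most $2$, such that
$$(p,H)\in\mathcal H\iff\ell(p)\subset H.$$
Write $\ell(x)=\ell(\langle x\rangle)$ and $\ell(0)=0$. Dually,
$$H^\circ=\{x\in H:\ell(x)\subset H\}$$
is a subspace of codimension at most $1$ in $H$. For $\mathcal H_T$ we have $\ell(x)=\langle x,Tx\rangle$.

For a subspace $X$, put $X^+=\sum_{x\in X}\ell(x)$. Then
$$\langle x_1,\dots,x_r\rangle^+=\ell(x_1)+\dots+\ell(x_r).\tag{5}$$
Indeed, if a hyperplane $H$ contains the right side, then $\langle x_1,\dots,x_r\rangle\subset H^\circ$, so $H$ contains the left side.

Call a line $U$ *generic* if $\dim U^+=4$. For such a line, define
$$g_U:\mathrm{PG}(U)\to\mathrm{PG}(U^+/U),\qquad p\mapsto(\ell(p)+U)/U.$$
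This map is injective by (5). It is surjective because $H^\circ\cap U\ne0$ for every hyperplane $H\supset U$.

**Lemma 4.** *If $n\ge3$ and there is no generic line, then $\mathcal H$ is quasi-singular.*

*Proof.* Consider those $\ell(p)$ that are lines. By (5) they meet pairwise. They also span $V$: some $H$ has $H^\circ\ne H$, the vectors $x\in H\setminus H^\circ$ span $H$, and $\ell(x)\not\subset H$ for these vectors.

Pairwise intersecting lines are concurrent or coplanar. Since $\dim V\geq 4$, ours pass through a common point $\langle a\rangle$. Applying (5) to two other points on each line through $\langle a\rangle$ gives $\ell(a)=\langle a\rangle$. Hence $\mathcal H$ contains all flags $(p,H)$ with $a\in H$.

The hypothesis is self-dual. Indeed, a generic line exists exactly when there are points $p,q$ and hyperplanes $H,H'\supset p+q$ with $(p,H),(q,H')\in\mathcal H$ and $(p,H'),(q,H)\notin\mathcal H$. So there is also a hyperplane $A$ such that $\mathcal H$ contains all flags with $p\subset A$. By Lemma 1, $\mathcal H=\mathcal H_{a,A}$. ∎

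*Proof of Theorem B.* Part 2 follows from part 1 and Theorem A. By Section 3, it remains to consider $\mathcal H=\mathcal H_T=\mathcal H_S$, where $T$ is $\sigma$-pseudolinear, $S$ is $\tau$-pseudolinear and $\sigma\ne\tau$. We must show that $\mathcal H$ is quasi-singular.

Let $n\ge3$. For a generic line $U$, the map $g_U$ would be induced both by the $\sigma$-semilinear map $x\mapsto Tx+U$ and by the $\tau$-semilinear map $x\mapsto Sx+U$. This contradicts (S2), so Lemma 4 applies.

Let $n=2$. We may assume $\tau\ne\mathrm{id}$. After adding scalars, we may assume that $S$ is semilinear, and that $T$ is semilinear if $\sigma\ne\mathrm{id}$. If $S$ has rank one we are done. So suppose that its image contains a line $Y$.

The function $\det(x,Ty,Sz)$ is additive in each variable and vanishes for $x=y=z$. By inclusion–exclusion, its sum over the six permutations of $x,y,z$ is zero.

Let $\delta$ be the function associated with $T$. The function $\tau$ is not an $F$-linear combination of $\mathrm{id},\sigma,\delta$. For $\sigma\ne\mathrm{id}$ this is Dedekind's lemma, as $\delta=0$. For $\sigma=\mathrm{id}$, evaluation at $1$ would give $\tau=\mathrm{id}+\beta\delta$, and multiplicativity would force $\beta\delta=0$.

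Replace $z$ by $sz$ in the six-term identity and extract the coefficient of $s^\tau$. We obtain
$$\det(x,Ty,w)+\det(y,Tx,w)=0\qquad(x,y\in V,\ w\in Y).\tag{6}$$
Replacing $y$ by $sy$ and subtracting $s$ times (6) gives
$$(s^\sigma-s)\det(x,Ty,w)+\delta(s)\det(x,y,w)=0.$$
If $\sigma\ne\mathrm{id}$, this forces $T=0$, which is impossible. So $\sigma=\mathrm{id}$. Then $\delta=0$, and $T$ is linear.

Suppose $\operatorname{char}F\ne2$. Taking $y=x$ in (6) shows that every $x\notin Y$ is an eigenvector. For $x,x'\notin Y$, one of $x\pm x'$ is outside $Y$, so their eigenvalues agree. Hence $T$ is scalar, which is impossible.

Thus $\operatorname{char}F=2$. Combine (6) with the identity
$$\det(Tx,y,w)+\det(x,Ty,w)+\det(x,y,Tw)=\operatorname{tr}(T)\det(x,y,w).$$
It follows that $T-\operatorname{tr}(T)I$ vanishes on $Y$. This map has rank one, so $\mathcal H$ is quasi-singular. ∎

## 6. Proof of Theorem C

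We keep the notation of Section 5. The main step is to determine $\ell$ on a plane.

**Proposition 5.** *Let $|F|\ge3$, and let $E$ be a plane with $\dim E^+\ge5$. Then at least one of the following holds.*

**(a)** *There is a pseudolinear map $T:E\to V$ with $\ell(x)=\langle x,Tx\rangle$ for all $x\in E$.*

**(b)** *There are a point $k\subset E$, a line $C$ with $C\cap E=0$, and a bijection $g:\mathrm{PG}(E/k)\to\mathrm{PG}(C)$ such that $\ell(x)=\langle x\rangle+g(\langle x+k\rangle)$ for all $x\in E$.*

*Proof.* **The case $\dim E^+=6$.** By (5), Lemma 2 applies with $t(x)=D(x)=\ell(x)$. It gives a non-scalar additive map $T$ with $Tx\in\ell(x)$.

Suppose $Ty=sy$ for some $y\ne0$. For every $x$ independent of $y$, we would have $Tx-sx\in\ell(x)\cap\ell(x+y)=0$. This would make $T$ scalar. Hence $\ell(x)=\langle x,Tx\rangle$ for all $x$.

Write $T(sx)=\sigma_x(s)Tx+\delta_x(s)x$ for $x\neq 0$. For independent $x,y$, the vectors $x,y,Tx,Ty$ are independent. Comparing $x$, $y$ and $x+y$ shows that $\sigma_x=\sigma$ and $\delta_x=\delta$ do not depend on $x$. Expanding $T((s+t)x)$ and $T(stx)$ shows that $\sigma$ is a field endomorphism. It is surjective because $g_{\langle x,y\rangle}$ is. So (a) holds.

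**The case $\dim E^+=5$.**

*Step 1: coordinates.* Let $B$ run over the $4$-dimensional subspaces with $E\subset B\subset E^+$. Choosing a hyperplane $H$ with $H\cap E^+=B$, we see that
$$L_B=\{x\in E:\ell(x)\subset B\}=E\cap H^\circ$$
is a line. These lines cover $E$. For $B\ne B'$ they meet in $k=\{x\in E:\ell(x)\subset E\}$. Hence $k$ is a point, and $B\mapsto L_B$ is a bijection onto the lines of $E$ through $k$.

Choose a basis $e_0,e_1,e_2$ of $E$ with $k=\langle e_2\rangle$ and $\ell(e_2)\subset\langle e_1,e_2\rangle$. Choose $c_i\in\ell(e_i)\setminus E$ for $i=0,1$. Then $e_0,e_1,e_2,c_0,c_1$ is a basis of $E^+$. By the previous paragraph and (5),
$$\begin{aligned}\ell(e_0+se_1+te_2)&=\langle e_0+se_1+te_2,\ c_0+g(s)c_1+P(s,t)e_1+Q(s,t)e_2\rangle,\\ \ell(e_1+ae_2)&=\langle e_1+ae_2,\ c_1+\gamma(a)e_2\rangle.\end{aligned}$$
Here $g$ is a permutation of $F$, and $P,Q,\gamma$ are uniquely determined functions.

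Put $\mu(t)=P(0,t)$ and $\nu(t)=Q(0,t)$. The functions $g,\gamma,\mu,\nu$ vanish at $0$. Rescale $c_1$, and then add suitable multiples of $e_i$ to $c_i$, to arrange that
$$g(1)=1,\qquad\nu(1)=\gamma(1)=0.$$
Since $\ell(e_0)+\ell(e_2)=\ell(e_0)+\ell(e_0+e_2)$, we have
$$\ell(e_2)=\langle e_2,\mu(1)e_1\rangle.\tag{7}$$

Apply (5) to the decomposition
$$e_0+se_1+te_2=(e_0+(t-as)e_2)+s(e_1+ae_2).$$
Comparing coefficients gives, for all $a,s,t\in F$,
$$Q(s,t)-aP(s,t)=\nu(t-as)-a\mu(t-as)+\gamma(a)g(s).\tag{8}$$
By (7) and (8), the functions $g,\gamma,\mu,\nu$ determine $\ell$ on $E$. We now solve (8).

*Step 2: additivity.* We first show that a function $f(a,b)$ on $F^2$ is affine if it is affine on every line $b=t-as$. Subtracting an affine function, assume that $f$ vanishes on the lines $b=0$ and $b=a$. Let $b_0\ne0$. A line through $(0,b_0)$ of slope different from $0$ and $1$ meets those two lines in distinct points, so $f(0,b_0)=0$. The line $b=b_0$ now contains the two zeros $(0,b_0)$ and $(b_0,b_0)$. Hence $f=0$.

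For fixed $h$, subtract (8) at $t$ from (8) at $t+h$. This shows that the observation applies to
$$f(a,b)=\nu(b+h)-\nu(b)-a\big(\mu(b+h)-\mu(b)\big).$$
Therefore $\mu$ is additive, and $\nu(b+h)-\nu(b)-\nu(h)$ is linear in $b$. By symmetry, the latter equals $\lambda bh$ for a constant $\lambda$.

For functions of $a$, let $\equiv$ denote equality modulo the linear functions $a\mapsto ca$. Note that $a^2\not\equiv0$, since $|F|\ge3$. Put $t=0$ in (8). Taking $a=0$ gives $Q(s,0)=0$, so
$$g(s)\gamma(a)+\nu(-as)+a\mu(as)\equiv0.\tag{9}$$
Comparing $s$, $s'$ and $s+s'$ in (9) yields
$$\big(g(s+s')-g(s)-g(s')\big)\gamma(a)+\lambda ss'a^2\equiv0.$$
If $\lambda\ne0$, it follows that $g(s+s')-g(s)-g(s')=\kappa ss'$ for some $\kappa\ne0$. Then $g(s+1)=g(s)$ at $s=-1/\kappa$, contrary to injectivity.

Thus $\lambda=0$ and $\nu$ is additive. Moreover, $g$ is additive unless $\gamma\equiv0$.

Put $m(a)=a\mu(a)$. The group $F^\times$ acts on functions modulo linear functions by $(R_sf)(a)=f(sa)$. Relation (9) becomes
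$$g(s)\,R_{1/s}\gamma\equiv\nu-s^{-1}m\qquad(s\ne0).\tag{10}$$
We shall also use that an additive function which is constant on $F^\times$ is zero. This holds because $|F|\ge3$.

*Step 3: the case $\gamma\equiv0$.* Two values of $s$ in (10) give $\nu\equiv m\equiv0$. By the normalization, $\gamma=\nu=0$. Also $\mu$ is constant on $F^\times$, so $\mu=0$. Now (8) gives $P=Q=0$, and (7) gives $\ell(k)=k$. So (b) holds with $C=\langle c_0,c_1\rangle$.

*Step 4: the case $\gamma\not\equiv0$.* We claim that there is a function $\chi:F^\times\to F^\times$ with
$$R_r\nu\equiv\chi(r)\nu,\qquad R_rm\equiv r\chi(r)m.\tag{11}$$
If $|F|=3$, then $\mu$ and $\nu$ are linear, and $\chi(r)=r$ works.

Let $|F|\ge4$. By (10), the classes of the functions $\nu-s^{-1}m$ are nonzero. Their span $N=\langle\nu,m\rangle$ is the span of the orbit of $\gamma$, so it is invariant.

If $\dim N=1$, one of $\nu,m$ is $\equiv0$, since otherwise some $\nu-s^{-1}m$ would be. The other is an eigenvector of every $R_r$, which gives (11).

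If $\dim N=2$, then (10) shows that $R_r$ maps $\langle\nu-s^{-1}m\rangle$ to $\langle\nu-rs^{-1}m\rangle$. These are at least three points of $\mathrm{PG}(N)$. So $R_r|_N$ is proportional to the map $\nu\mapsto\nu$, $m\mapsto rm$, which again gives (11).

The function $\chi$ is multiplicative, because $R$ is an action and $\nu,m$ are not both $\equiv0$. By (10) and (11),
$$g(s)\gamma\equiv R_s(\nu-s^{-1}m)\equiv\chi(s)(\nu-m)\equiv\chi(s)\gamma.$$
Hence $g=\chi$ on $F^\times$. Being also additive and bijective, $g$ is an automorphism $\sigma$ of $F$.

The first relation in (11), together with $\nu(1)=0$, says that $\nu(ra)=r^\sigma\nu(a)+\nu(r)a$. Thus $\delta:=\nu$ satisfies (2).

The second relation says that the additive function $a\mapsto\mu(ra)-r^\sigma\mu(a)$ is constant on $F^\times$. It is therefore zero, and $\mu(r)=\beta r^\sigma$ with $\beta=\mu(1)$. Finally, $\gamma\equiv\nu-m$ and $\gamma(1)=0$ give
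$$\gamma(a)=\delta(a)-\beta a(a^\sigma-1).$$

Define $T(\sum x_ie_i)=\sum\big(x_i^\sigma\,Te_i+\delta(x_i)e_i\big)$, where
$$Te_0=c_0,\qquad Te_1=c_1-\beta e_1,\qquad Te_2=\beta e_1.$$
This map is pseudolinear by (2). It satisfies $T(e_0+se_1+te_2)\in c_0+g(s)c_1+E$, and
$$\begin{aligned}T(e_0+te_2)&=c_0+\mu(t)e_1+\nu(t)e_2,\\T(e_1+ae_2)&=c_1+\gamma(a)e_2+\beta(a^\sigma-1)(e_1+ae_2).\end{aligned}$$
The assignment $x\mapsto\langle x,Tx\rangle$ satisfies (5) on $E$, hence also (7) and (8), with the same functions $g,\gamma,\mu,\nu$ as $\ell$. So it equals $\ell$, and (a) holds. ∎

**Lemma 6.** *Two geometric hyperplanes that have the same $\ell(z)$ for all $z$ outside a proper subspace $Y$ of $V$ are equal.*

*Proof.* We may assume that $Y$ is a hyperplane. For $H\ne Y$, the two subspaces $H^\circ$ have the same vectors outside $Y$. If there are such vectors, they span both subspaces. If there are none, both subspaces equal $H\cap Y$.

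So the two geometric hyperplanes agree on all flags $(p,H)$ with $H\ne Y$. Each remaining flag lies on a line of $\Gamma$ whose other flags are of this kind. Since lines have at least three flags, its membership is determined by theirs. ∎

### Every geometric hyperplane is on the list

Suppose first that $|F|=2$. The indicator function of the complement of $\mathcal H$, extended by zero when $x=0$ or $\xi=0$, is an $\mathrm{id}$-form. By Proposition 3, $\mathcal H$ is an $\mathcal H_T$.

Let $|F|\ge3$. By Lemma 4 we may assume that there is a generic line $U$. Put $Y=U^+$. This is a proper subspace because $n\ge4$.

For $z\notin Y$, the plane $E_z=U+\langle z\rangle$ satisfies $\dim E_z^+\ge5$, so Proposition 5 applies to it. Distinct planes $E_z$ meet in $U$, and their union is $U\cup(V\setminus Y)$.

If $E_z$ satisfies (a), then $g_U$ is semilinear. If it satisfies (b), then $E_z=U\oplus k$ and $Y=U\oplus C$. Under the resulting identifications, the bijection in (b) is $g_U$. When this bijection is semilinear, (b) implies (a). Consequently:

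* if $g_U$ is semilinear, every $E_z$ satisfies (a);
* if $g_U$ is not semilinear, every $E_z$ satisfies (b).

Call a nonzero $\xi\in V^*$ *good* if $H=\ker\xi$ satisfies $H^\circ\cap U=0$. Then $V=U\oplus H^\circ$, and we write $\pi_\xi:V\to U$ for the projection.

The good functionals span $V^*$. To see this, let $U=\langle x,y\rangle$ and $v\in\ell(x)\setminus\langle x\rangle$. Every $\xi\in x^\perp$ with $\xi(y)\xi(v)\ne0$ is good, and these functionals span $x^\perp$ by (S3). The same holds for $y^\perp$, and $x^\perp+y^\perp=V^*$.

**Case 1: $g_U$ is semilinear.** Fix $0\ne x_0\in U$ and $v_0\in\ell(x_0)\setminus\langle x_0\rangle$. For each plane $E=E_z$, choose $T_E$ as in (a). Replacing $T_E$ by $\alpha T_E+\beta I$ with $\alpha\neq0$, we may assume that $T_Ex_0=v_0$.

For $y\in U\setminus\langle x_0\rangle$, the vector $T_Ey$ is the unique $v\in\ell(y)$ with $v_0+v\in\ell(x_0+y)$. So all the $T_E$ agree on $U$. In particular they have the same $\sigma$ and $\delta$. They combine to a map $T_0$ on $U\cup(V\setminus Y)$.

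Let $\xi$ be good, with kernel $H$, and let $z\notin Y$. Then $z-\pi_\xi z\in H^\circ\cap E_z$, so
$$\xi(T_0z)=\xi(T_0\pi_\xi z).$$
The right side is defined and additive on all of $V$. Choose a basis $(\xi_i)$ of good functionals, and define an additive map $T:V\to V$ by $\xi_i(Tz)=\xi_i(T_0\pi_{\xi_i}z)$.

Then $T=T_0$ outside $Y$. By additivity $T=T_0$ on $U$ as well, so $T$ is not scalar. The identity $T(sz)=s^\sigma Tz+\delta(s)z$ holds outside $Y$, hence everywhere. By Lemma 6, $\mathcal H=\mathcal H_T$.

**Case 2: $g_U$ is not semilinear.** Each $E_z$ provides a complement $C$ of $U$ in $Y$ that meets $\ell(p)$ for every point $p$ of $U$. Fix one such $C$ and put $g(p)=\ell(p)\cap C$.

Any other such complement is the graph of a nonzero linear map $h:C\to U$ with $h(g(p))\subset p$ for all $p$. At least two points of $C$ lie outside $\ker h$, and they have distinct images. So $h$ is invertible and induces $g^{-1}$, which is impossible. Thus $C$ and $g$ are the same for all $E_z$.

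Let $\pi_0$ be defined on each $E_z=U\oplus k$ as the projection onto $U$ along $k$. Then
$$\ell(z)=\langle z\rangle+g(\langle\pi_0z\rangle)\qquad(z\notin Y).$$

Let $p\ne q$ be points of $U$. Since $Y=U\oplus C$, there is a hyperplane $H=\ker\xi$ with $H\cap U=q$ and $H\cap C=g(p)$. The functional $\xi$ is good, because $g(q)\not\subset H$.

For $z\notin Y$ we have $z-\pi_\xi z\in H^\circ\cap E_z$. This forces $\pi_0(z-\pi_\xi z)\in p$. Thus, outside $Y$, the map $\pi_0$ agrees modulo $p$ with the linear map $\pi_\xi$.

Using two different points $p$, we conclude that $\pi_0$ agrees outside $Y$ with a linear projection $\pi:V\to U$. The set $\mathcal H_{\pi,g}$ is a geometric hyperplane, as we check next. Lemma 6 then gives $\mathcal H=\mathcal H_{\pi,g}$.

### The hyperplanes $\mathcal H_{\pi,g}$

Let $\pi,C,g$ be as in the introduction. For fixed $p$, membership in $\mathcal H_{\pi,g}$ imposes at most one linear condition on $\xi\in p^\perp$. For fixed $H$, it imposes no condition if $C\subset H$. Otherwise it imposes the single linear condition $\pi x\in g^{-1}(H\cap C)$. The set is proper, as one sees by taking $x\notin C\cup\ker\pi$. So it is a geometric hyperplane, with $\ell(p)=p+g(\pi p)$.

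Since $\dim V\ge4$, two applications of (S3) give a line $U$ that meets both $C$ and $\ker\pi$ trivially. This line is generic, and $g_U$ is identified with $g\circ\pi|_U$. If $g$ is not semilinear, then $\mathcal H_{\pi,g}$ is therefore not an $\mathcal H_T$. By Theorem B it arises from no embedding. If $g$ is induced by a semilinear map $G$, then $\mathcal H_{\pi,g}=\mathcal H_{G\pi}$.

For $|F|\le4$, the group $\mathrm{P\Gamma L}_2(F)$ is the full symmetric group of the projective line, so every $g$ is semilinear. For $|F|\ge5$, a transposition fixing $0,1,\infty$ is not semilinear. Otherwise it would be a field automorphism moving exactly two elements, whereas a nontrivial automorphism moves at least half of $F$.

The assertions about types 1 and 2 follow from Theorem B and the Corollary. This completes the proof of Theorem C. ∎

## 7. The bound $n\ge4$ is sharp

Let $q$ be an odd prime, and take a non-regular line spread of $\mathrm{PG}(3,q)$, for instance a Hall spread. By [P1], letting $\ell(p)$ be the spread line through $p$ defines a geometric hyperplane.

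It is not an $\mathcal H_{\pi,g}$, because $\ell(p)\ne p$ for all $p$. Suppose it is an $\mathcal H_T$. Then $T$ is linear, since the field is prime. It has no eigenvector, and every vector lies in a $T$-invariant line. Its minimal polynomial is therefore an irreducible quadratic. So the spread consists of the one-dimensional subspaces over $\mathbb F_q[T]\cong\mathbb F_{q^2}$ and is regular, a contradiction. Thus Theorem C fails for $n=3$.
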